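\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}
\title{Construction of rotating calorons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfend}{\hfill $\Box$ \medskip}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}^1}
\newcommand{\ee}{{\cal E}} \newcommand{\hh}{{\cal H}}
\newcommand{\bb}{{\cal B}} \newcommand{\ff}{{\cal F}} \newcommand{\dd}{{\cal D}}
\newcommand{\tr}{{\rm tr}\,} \newcommand{\im}{{\rm im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We construct finite-action instantons on $\R^4$ modulo a glide rotation,
for every angle, rational or not, and every charge and holonomy at
infinity. They are Nahm transforms of solutions of a delay-differential
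equation on a circle, and we show that all instantons on this space with
faster than quadratic curvature decay arise in this way. This solves a
problem left open by Cork and Harland.
\end{abstract}

\section{Introduction}

The ADHM construction \cite{ADHM} describes an instanton on $\R^4$ by a few
matrices. When the instanton is invariant under a group $\Gamma$ of
translations, the matrices turn into differential operators on a dual
space, and the construction becomes the {\em Nahm transform}. It often
comes with a holomorphic description of all solutions. The main cases that
concern us are the following.

\begin{itemize}
\item For trivial $\Gamma$, Donaldson \cite{D1} identified framed
instantons with framed holomorphic bundles on the projective plane.

\item For $\Gamma=\R$ one obtains monopoles and Nahm's equations on an
interval \cite{N,H}, which were solved by a variational method in
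\cite{D2}.

\item For $\Gamma=\Z$ one obtains calorons and Nahm's equations on a
circle \cite{N}. Charge one solutions with non-trivial holonomy are due to
Kraan \& van Baal \cite{KvB} and Lee \& Lu \cite{LL}. The holomorphic theory
is due to Garland \& Murray \cite{GM} and Charbonneau \& Hurtubise
\cite{ChH}.

\item For $\Gamma=\Z^2$, Jardim \cite{J} built doubly-periodic instantons
from singular Higgs pairs on a torus. Mochizuki \cite{Mo} later treated all
those of finite energy.
\end{itemize}

A translation is not the only way for $\Z$ to act freely. Up to scale, the
general orientation-preserving isometry of $\R^4=\C^2$ without fixed points
is the {\em glide rotation}
$$ \gamma(z,w)=(e^{2\pi i\theta}z,\ w+2\pi i), \qquad \theta\in\R . $$
We write $w=x+it$ and $r^2=|z|^2+x^2$, and give $X=\C^2/\langle\gamma\rangle$
its flat metric and complex orientation. A {\em rotating caloron} is an
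anti-self-dual (ASD) unitary connection of finite action on $X$. We call it
{\em neutral} if $r^2|F_A|\to0$ as $r\to\infty$. This condition excludes the
Coulomb field of a net magnetic charge.

Rotating calorons were introduced by Chernodub \cite{Ch} in the study of
rotating gluon plasma. The 't Hooft ansatz gives examples, but only with a
holonomy tied to the angle. Cork \& Harland \cite{CH} found a Nahm transform
for them, in which Nahm's equations acquire a delay. They showed it to be
complete for rational $\theta$, and used it to compute charge one solutions
with non-trivial holonomy. They left open the problem of constructing
rotating calorons with irrational $\theta$, and proposed holomorphic bundles
on $\proj\times\proj$ as a possible route.

For rational $\theta$, a finite cover of $X$ is $\R^3\times S^1$, and the
delayed equations form a finite system of ordinary differential equations.
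Neither is true for irrational $\theta$. Moreover, the frequencies in $t$ of
the angular modes on $X$ then accumulate at zero, so the usual Fredholm
theory for the inverse transform is not available.

We solve this problem. For every $\theta$, every rank $n\geq2$, every charge
$k\geq1$ and every holonomy at infinity, we construct a family of framed
rotating calorons with $4nk$ real parameters. We prove that the Nahm
transform is a bijection onto the set of all framed neutral rotating
calorons. We also identify this set with a space of bundles on
$\proj\times\proj$ that depends neither on the angle nor on the holonomy.
The precise statement is theorem \ref{main}, and the holomorphic description
extends to all compact connected gauge groups. Magnetically charged calorons
are not covered.

The method is that of \cite{J}. We transform from the dual side, read the
decay of the curvature from a bound on the Green's operator, and recognise
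the transformed bundle as the cohomology of a complex that extends to
infinity. These steps survive the delay, because a shift is a bounded
operator whatever its length. The delayed equations themselves are due to
\cite{CH}, although we use our own conventions and rely on no result from
there. The functional that we minimise adapts that of \cite{D2}.

Section \ref{data} solves the delayed equations, and section
\ref{construction} transforms their solutions into calorons. Section
\ref{holo} attaches a holomorphic bundle to an arbitrary neutral caloron and
deduces the classification. We end with some open questions.


\section{Delayed Nahm data} \label{data}

Let $S=\R/\Z$, with coordinate $s$, and put $\varphi_\theta(s)=\varphi(s+\theta)$.
Fix $\mu_1,\dots,\mu_n\in[0,1)$, not necessarily distinct, and let
$\mu={\rm diag}(\mu_j)$.

A {\em Nahm datum} of rank $k$ consists of bounded measurable $k\times k$
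matrix functions $\alpha,\beta$ on $S$, column vectors $I_1,\dots,I_n\in\C^k$
and row vectors $J_1,\dots,J_n$. The {\em delayed Nahm equations} are the
following equations of distributions:
\begin{gather}
\beta'+\alpha\beta-\beta\alpha_\theta+\sum_j I_jJ_j\,\delta_{\mu_j}=0, \label{cx}\\
(\alpha+\alpha^*)'+[\alpha,\alpha^*]+\beta\beta^*-(\beta^*\beta)_{-\theta}
+\sum_j\big(I_jI_j^*\,\delta_{\mu_j}-J_j^*J_j\,\delta_{\mu_j+\theta}\big)=0. \label{re}
\end{gather}
A Lipschitz map $g:S\to GL(k,\C)$ acts by
$$ \alpha\mapsto g\alpha g^{-1}-g'g^{-1},\quad \beta\mapsto g\beta g_\theta^{-1},\quad
I_j\mapsto g(\mu_j)I_j,\quad J_j\mapsto J_j\,g(\mu_j+\theta)^{-1}. $$
This preserves (\ref{cx}), and it preserves (\ref{re}) if $g$ is unitary. A
datum is {\em admissible} if there are no $(z,w)\in\C^2$ and non-zero
$\varphi\in L^2_1(S,\C^k)$ with
$$ \varphi'+\alpha\varphi=w\varphi,\qquad \beta\varphi_\theta=z\varphi,\qquad
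J_j\varphi(\mu_j+\theta)=0\ \ \mbox{for all } j. $$

The complex equation (\ref{cx}) turns out not to feel the delay. By a
{\em matrix datum} we mean a quadruple $M\in GL(k,\C)$, $B\in{\rm End}\,\C^k$,
$U:\C^n\to\C^k$, $V:\C^k\to\C^n$ such that $[M,B]+UV=0$. It defines a complex
for each $(\zeta,\eta)\in\C^2$:
\begin{equation} \label{finite}
\C^k\stackrel{a^0}{\longrightarrow}\C^k\oplus\C^k\oplus\C^n\stackrel{b^0}{\longrightarrow}\C^k,
\quad a^0=\begin{pmatrix}M-\eta\\ B-\zeta\\ V\end{pmatrix},\quad
b^0=\big(\zeta-B,\ M-\eta,\ U\big).
\end{equation}
The datum is {\em regular} if $a^0$ is always injective and $b^0$ always
surjective.

In that case the rows of the matrices $Vq$, with $q$ a word in $M$ and $B$,
span $(\C^k)^*$. Indeed, $M$ and $B$ preserve the common kernel of these
matrices and commute on it, and a joint eigenvector there would lie in some
$\ker a^0$. Dually, the columns of the matrices $qU$ span $\C^k$.

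\begin{lem} \label{cxlem}
Solutions of (\ref{cx}) modulo complex gauge transformations correspond
bijectively to matrix data modulo $GL(k,\C)$.
\end{lem}
\pf
Let $W:\R\to GL(k,\C)$ solve $W'+\alpha W=0$, and define $M$ by
$W(s+1)=W(s)M^{-1}$. Put
$$ \tilde\beta=W^{-1}\beta W_\theta,\qquad \tilde I_j=W(\mu_j)^{-1}I_j,\qquad
\tilde J_j=J_jW(\mu_j+\theta). $$
Then $\tilde\beta(s+1)=M\tilde\beta(s)M^{-1}$, and (\ref{cx}) says that
$\tilde\beta$ is piecewise constant with jump $-\tilde I_j\tilde J_j$ at
$\mu_j$.

Let $B$ be the value of $\tilde\beta$ just to the left of $0$. Let $\tilde I$
be the matrix with columns $\tilde I_j$ and $\tilde J$ the matrix with rows
$\tilde J_j$. Going once round the circle gives
$MBM^{-1}=B-\tilde I\tilde J$. So $(M,B,U,V)=(M,B,\tilde I,\tilde JM)$ is a
matrix datum, and changing the choice of $W$ conjugates it.

Conversely, a matrix datum determines $\tilde\beta$, $\tilde I$ and
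$\tilde J$. Every Lipschitz $W$ with $W(s+1)=W(s)M^{-1}$ then gives a solution
of (\ref{cx}); one choice is $W_0=e^{-s\log M}$. Any two choices differ by a
gauge transformation.
\pfend

\begin{prop} \label{exist}
The complex gauge orbit given by a regular matrix datum contains a solution
of (\ref{re}), which is unique up to unitary gauge transformations.
\end{prop}
\pf
Consider the functional
$$ \ff=\int_S\Big(\tfrac12|\alpha+\alpha^*|^2+|\beta|^2\Big)ds
+\sum_j\big(|I_j|^2+|J_j|^2\big), $$
with Hilbert--Schmidt norms. Let $\xi$ be a hermitian Lipschitz function on
$S$. Along the gauge transformations $e^{\tau\xi}$, the derivative
$d\ff/d\tau$ is twice the pairing of $\xi$ with the left side of (\ref{re}).
Differentiating again gives
\begin{equation} \label{convex}
\frac14\frac{d^2\ff}{d\tau^2}=
\int_S\Big(|[\xi,\alpha]-\xi'|^2+|\xi\beta-\beta\xi_\theta|^2\Big)ds
+\sum_j\big(|\xi(\mu_j)I_j|^2+|J_j\xi(\mu_j+\theta)|^2\big).
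\end{equation}

On the orbit, $\ff$ depends only on $h=W^*W$, which satisfies
$h(s+1)=(M^{-1})^*h(s)M^{-1}$. Explicitly,
\begin{align*}
\ff(h)={}&\int_0^1\Big(\tfrac12\tr\big((h^{-1}h')^2\big)
+\tr\big(\tilde\beta^*h\tilde\beta h_\theta^{-1}\big)\Big)ds\\
&+\sum_j\Big(\tilde I_j^*h(\mu_j)\tilde I_j+\tilde J_jh(\mu_j+\theta)^{-1}\tilde J_j^*\Big).
\end{align*}
We minimise over all positive $h$ with this periodicity that are locally of
class $L^2_1$.

Suppose that $\ff(h)$ is bounded by a given constant. The first term bounds
the length of the path $h$ in $GL(k,\C)/U(k)$. Hence
$$ C^{-1}h(0)\leq h(s)\leq Ch(0)\qquad\mbox{for } |s|\leq|\theta|+2 . $$
Taking $s=1$ shows that $M$ and $M^{-1}$ are bounded in the norm defined by
$h(0)$. In the same norm, the remaining terms of $\ff$ bound $\tilde I$,
$\tilde J$ and some value of $\tilde\beta$ on $(0,1)$. So they also bound
$B$, $U$ and $V$.

Now choose, independently of $h$, a basis of $\C^k$ among the columns of the
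matrices $qU$. Its members have bounded $h(0)$-norm, so $h(0)$ is bounded.
The rows of the matrices $Vq$ bound $h(0)^{-1}$ in the same way.

A minimising sequence therefore takes values in a compact set of positive
matrices on $[0,1]$, and is bounded in $L^2_1$. A subsequence converges
uniformly, and weakly in $L^2_1$. The first term of $\ff$ is lower
semicontinuous under such convergence and the others are continuous. So the
limit $h$ is a minimiser.

Set $W=\big((W_0^{-1})^*hW_0^{-1}\big)^{1/2}W_0$, and note that the first
factor is periodic. The resulting datum has $\alpha\in L^2$ and satisfies
(\ref{re}). This equation shows that $(\alpha+\alpha^*)'$ is a finite measure,
so $h'=-W^*(\alpha+\alpha^*)W$ is locally bounded. Thus $W$ is locally
Lipschitz and $\alpha$ is bounded.

For uniqueness, two solutions in the orbit differ by some $e^\xi$, after a
unitary gauge transformation. Then $d\ff/d\tau$ vanishes at $\tau=0$ and
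$\tau=1$, so (\ref{convex}) vanishes identically. This means that
$W^{-1}\xi W$ is a constant matrix which commutes with $M$ and $B$ and kills
the image of $U$. By regularity it is zero.
\pfend


\section{Construction of rotating calorons} \label{construction}

Fix a solution of (\ref{cx}) and (\ref{re}). Write $L^2_l$ for the Sobolev
spaces of $\C^k$-valued functions on $S$, and let
$\hh=L^2\oplus L^2\oplus\C^n$. Define
$$ D_1\varphi=\varphi'+\alpha\varphi,\quad D_2\varphi=\beta\varphi_\theta,\quad
Iu=\sum_jI_ju_j\delta_{\mu_j},\quad J\varphi=\big(J_j\varphi(\mu_j+\theta)\big)_j . $$
For $p=(z,w)\in\C^2$ we have bounded operators
\begin{equation} \label{monad}
L^2_1\stackrel{a}{\longrightarrow}\hh\stackrel{b}{\longrightarrow}L^2_{-1},\qquad
a=\begin{pmatrix}D_1-w\\ D_2-z\\ J\end{pmatrix},\quad b=\big(z-D_2,\ D_1-w,\ I\big).
\end{equation}
Adjoints are taken with respect to the $L^2$ pairing. We compute
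$$ ba=[D_1,D_2]+IJ,\qquad bb^*-a^*a=[D_1,D_1^*]+[D_2,D_2^*]+II^*-J^*J . $$
So (\ref{cx}) says that $ba=0$, and (\ref{re}) says that $a^*a=bb^*$. The
Dirac operator $\dd=(a,b^*):L^2_1\oplus L^2_1\to\hh$ therefore has
$\dd^*\dd=\Delta\oplus\Delta$, where $\Delta=a^*a$.

\begin{prop} \label{rank}
If the solution is admissible, then $\Delta:L^2_1\to L^2_{-1}$ is invertible
and $\dim\ker\dd^*=n$ for every $p$.
\end{prop}
\pf
Admissibility means that $a$ is injective. We also have
$\|a\varphi\|\geq\|\varphi'\|-C\|\varphi\|$, so Rellich's lemma gives
$\|a\varphi\|\geq c\|\varphi\|_{L^2_1}$. Hence $\Delta$ is invertible and
$\dd^*$ is onto. Finally, $\dd^*$ differs by a compact operator from
$(\psi_1,\psi_2,u)\mapsto(-\psi_1',\psi_2')$, which has index $n$.
\pfend

\paragraph{Constructing the transformed bundle.}
Assume admissibility and let $G=\Delta^{-1}$. The orthogonal projection onto
$E_p=\ker\dd^*$ is
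$$ P=1-aGa^*-b^*Gb . $$
It is smooth in $p$, because $a$ and $b$ are affine in $p$. Thus $E$ is a
hermitian bundle of rank $n$ over $\C^2$, with the unitary connection
$\nabla_A=P\circ d$.

Consider the unitary operator
$$ \hat\gamma(\psi_1,\psi_2,u)=
\big(e^{2\pi i(s-\theta)}\psi_1,\ e^{2\pi is}\psi_2,\ e^{2\pi i\mu}u\big). $$
It satisfies $a_{\gamma p}\,e^{2\pi i(s-\theta)}=\hat\gamma\,a_p$ and
$b_{\gamma p}\,\hat\gamma=e^{2\pi is}\,b_p$. So it carries $E_p$ to
$E_{\gamma p}$, and $(E,A)$ descends to $X$.

If $\sigma$ is a local holomorphic section of $\ker b$, then
$P\sigma=\sigma-aGa^*\sigma$ and $\bar\partial(P\sigma)\in\im a$. Hence
$(E,\bar\partial_A)$ is the holomorphic bundle $\ker b/\im a$.

\paragraph{Monad description.}
The functions
$$ \zeta=ze^{-\theta w},\qquad \eta=e^w $$
identify $X$ with $\C\times\C^*$ as a complex manifold. In these coordinates,
(\ref{monad}) reduces to the finite complex (\ref{finite}).

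\begin{lem} \label{reduce}
For any solution of (\ref{cx}) we have $\ker a\cong\ker a^0$, and there is an
isomorphism
$$ \ker b/\im a\ \cong\ \ker b^0/\im a^0 $$
which is holomorphic in $p$ and invariant under $\hat\gamma$. It takes a class
of the form $(0,*,u)$ to one of the form $(0,*,e^{-\mu w}u)$.
\end{lem}
\pf
Substitute
$$ \varphi=e^{w(s-\theta)}W\hat\varphi,\quad \psi_1=e^{w(s-\theta)}W\hat\psi_1,\quad
\psi_2=e^{ws}W\hat\psi_2,\quad u=e^{\mu w}\hat u . $$
Replacing $w$ by $w+2\pi i$ in the last three formulas has the effect of
$\hat\gamma$. The new functions are defined on $\R$, and are multiplied by
$T=M/\eta$ when $s$ increases by $1$. The operator $a$ becomes
$$ \hat a\hat\varphi=\Big(\hat\varphi',\ \ \tilde\beta\hat\varphi_\theta-\zeta\hat\varphi,\ \
\big(\tilde J_j\hat\varphi(\mu_j+\theta)\big)_j\Big). $$
Its kernel consists of the constants $c$ with $Tc=c$, $\tilde Jc=0$ and
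$Bc=\zeta c$. This is $\ker a^0$.

The formula for $\hat a$ makes sense without any periodicity. Given
$(\hat\psi_1,\hat\psi_2,\hat u)$, choose a primitive $\Psi$ of $\hat\psi_1$ on
$\R$. Then $v_1=\Psi(s+1)-T\Psi(s)$ is constant. Write
$$ (\hat\psi_1,\hat\psi_2,\hat u)=\hat a\Psi+(0,\lambda,y). $$
The periodicity of $\hat\psi_2$ becomes
\begin{equation} \label{period}
\lambda(s+1)=T\lambda(s)-\big(T\tilde\beta(s)T^{-1}-\zeta\big)v_1 .
\end{equation}

Choose $\delta>0$ so that $(-\delta,0)$ contains no point $\mu_j-1$. The
interval $(-\delta,1)$ covers $S$, and by (\ref{cx}) the equation
$b(\psi_1,\psi_2,u)=0$ reads $\lambda'=-\sum\tilde I_jy_j\delta_{\mu_j}$ on
it. So on this interval
$$ \lambda(s)=\eta v_2-\sum_{\mu_j<s}\tilde I_jy_j $$
for a constant vector $v_2$. Since $TBT^{-1}=B-\tilde I\tilde J$, condition
(\ref{period}) for $s\in(-\delta,0)$ is
$$ (\zeta-B)v_1+(M-\eta)v_2+Uv=0,\qquad\mbox{where } v=y+\tilde Jv_1 . $$
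That is, $(v_1,v_2,v)\in\ker b^0$.

Every element of $\ker b^0$ is obtained: choose any $\Psi$ with the given
$v_1$, and reverse the steps, extending $\lambda$ by (\ref{period}). Adding
the constant $\eta c$ to $\Psi$ changes $(v_1,v_2,v)$ by $-a^0c$. The triple
vanishes exactly when $\Psi(s+1)=T\Psi(s)$ and
$(\hat\psi_1,\hat\psi_2,\hat u)=\hat a\Psi$. This gives the isomorphism.

With $\Psi(0)=0$, all the formulas are holomorphic in $p$. If $\psi_1=0$,
then $\Psi=0$, $v_1=0$ and $v=\hat u$.
\pfend

It follows that {\em a solution of (\ref{cx}) and (\ref{re}) is admissible if
and only if its matrix datum is regular}. Regularity implies admissibility by
the first claim of the lemma. Conversely, suppose the solution is admissible.
For $\eta\neq0$, the map $a^0$ is injective and the middle cohomology has
dimension $n$, so $b^0$ is onto. For $\eta=0$ both conditions hold because $M$
is invertible.

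\subsection{Anti-self-duality and curvature decay}

Let $A$ be a unitary connection of rank $n$ on $X$. A {\em framing} with
holonomy $\mu$ is a frame $f$ of the bundle, pulled back to some region
$\{r>R\}\subset\C^2$, such that for some $\epsilon>0$
\begin{equation} \label{frame}
f(\gamma p)=f(p)e^{-2\pi i\mu},\qquad f^*f\to1,\qquad \nabla_Af=O(r^{-1-\epsilon}).
\end{equation}
Limits are uniform as $r\to\infty$. Two frames define the same framing if
$f^{-1}f'\to1$. The holonomy of $A$ around the circle $z=0$, $x={\rm const}$
then tends to $e^{-2\pi i\mu}$ as $|x|\to\infty$.

\begin{thm} \label{asd}
The transform $A$ of an admissible solution is anti-self-dual, and
$|F_A|=O(r^{-3})$. The frame $f(p)u=P_p(0,0,u)$ is a framing with holonomy
$\mu$.
\end{thm}
\pf
Let $\iota_1,\iota_2:L^2\to\hh$ be the first two inclusions, so that
$$ da=-dw\,\iota_1-dz\,\iota_2,\qquad db^*=d\bar z\,\iota_1-d\bar w\,\iota_2 . $$
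Differentiating $Pa=0$ and $Pb^*=0$ gives
\begin{equation} \label{pdp}
P\,dP=dP\,(1-P)=-P\big(da\,Ga^*+db^*\,Gb\big).
\end{equation}
Put $G_{lm}=P\iota_lG\iota_m^*P$. Using $ba=0$ and $a^*a=bb^*$, we find
\begin{align}
F_A&=P\,dP\wedge dP\,P=P\big(da\,G\wedge da^*+db^*\,G\wedge db\big)P \nonumber\\
&=(G_{11}-G_{22})(dw\wedge d\bar w-dz\wedge d\bar z)
+2G_{12}\,dw\wedge d\bar z+2G_{21}\,dz\wedge d\bar w . \label{curv}
\end{align}
These are primitive $(1,1)$-forms, so $A$ is ASD.

We now estimate $G$. Since $d/ds-it$ is skew-adjoint,
$$ N(\varphi)^2:=\|\varphi'-w\varphi\|^2+\|z\varphi\|^2
=\|\varphi'-it\varphi\|^2+r^2\|\varphi\|^2 . $$
Both $\alpha$ and $D_2$ are bounded on $L^2$. So for large $r$ we have
$$ \|b^*\varphi\|=\|a\varphi\|\geq N(\varphi)-C\|\varphi\|\geq\tfrac12N(\varphi). $$
As operators into $L^2$, from $L^2$ or from $\hh$, we deduce that
\begin{equation} \label{green}
\|G\|\leq4r^{-2},\qquad \|Ga^*\|\leq2r^{-1},\qquad \|Gb\|\leq2r^{-1}.
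\end{equation}

Next,
$$ \sup|\varphi|^2\leq\|\varphi\|^2+2\|\varphi\|\,\|\varphi'-it\varphi\|
\leq Cr^{-1}N(\varphi)^2 . $$
Hence $|J\varphi|\leq Cr^{-1/2}\|a\varphi\|$ and
$|I^*\varphi|\leq Cr^{-1/2}\|b^*\varphi\|$. The orthogonal complement of $E_p$
is the orthogonal sum $\im a\oplus\im b^*$. Regarding $u\in\C^n$ as an element
of $\hh$, we therefore get
$$ \|(1-P)u\|\leq Cr^{-1/2}|u| . $$
So $f^*f=1+O(r^{-1})$, and $f$ is a frame because $\dim E_p=n$. The $L^2$
components of $Pu$ are those of $-(1-P)u$, and it follows that
\begin{equation} \label{small}
\|\iota_l^*P\|=\|P\iota_l\|\leq Cr^{-1/2}.
\end{equation}

By (\ref{curv}), (\ref{green}) and (\ref{small}), $|F_A|\leq Cr^{-3}$. By
(\ref{pdp}), $\nabla_A(Pu)=P\,dP\,(1-P)u$ has norm at most
$Cr^{-1/2}\cdot r^{-1}\cdot r^{-1/2}|u|=Cr^{-2}|u|$. The first condition in
(\ref{frame}) follows from $P_{\gamma p}\hat\gamma=\hat\gamma P_p$.
\pfend

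\noindent{\bf Remark 1:} The region $\{r\leq R\}$ in $X$ is compact, with
volume proportional to $R^3$. So $A$ has finite action and is a neutral
rotating caloron.

\noindent{\bf Remark 2:} A unitary gauge transformation $g$ of the Nahm datum
acts on $\hh$ by $(g,g,1)$. It induces an isomorphism of framed calorons.

\noindent{\bf Remark 3:} No arithmetic property of $\theta$ or $\mu$ has been
used, and none is needed below.


\section{Holomorphic version and completeness} \label{holo}

Now let $(E,A)$ be an arbitrary neutral rotating caloron. We shall extend $E$
to $\proj\times\proj$, with coordinates $(\zeta,\eta)$. The first step is to
improve the decay of the curvature.

\begin{lem} \label{decay}
There is $\epsilon\in(0,1)$ such that $|\nabla_A^lF_A|=O(r^{-2-\epsilon-l})$
for all $l\geq0$.
\end{lem}
\pf
Work on $\C^2$ and put $m(R)=\sup_{r\geq R}r^2|F_A|$, which tends to $0$.
Consider a ball of radius $r/2$ about a point with $r\geq2R$. The $L^2$ norm
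of $F_A$ on it is at most $Cm(R)$. For large $R$, Uhlenbeck's gauge fixing
theorem and elliptic regularity \cite[\S2.3]{DK} give
$$ |\nabla_A^lF_A|\leq C_l\,m(R)\,r^{-2-l}\qquad\mbox{for } r\geq2R . $$
It therefore suffices to find $\Lambda>1$ with $m(\Lambda R)\leq m(R)/2$ for
all $R\geq\Lambda$.

If there is none, we can find $R_i\to\infty$ and points $p_i$ such that, with
$r_i=r(p_i)$ and $m_i=m(R_i)$,
$$ r_i/R_i\to\infty,\qquad r_i^2|F_A(p_i)|>m_i/2 . $$
Translate in $t$ so that $t(p_i)=0$, and rescale by $r_i$. On each region
$\{1/\rho\leq r\leq\rho,\ |t|\leq\rho\}$, the curvature and its covariant
derivatives are then $O(m_i)$.

On such a region there is a gauge with connection matrix $O(m_i)$. To see
this, cover $S^2$ by two discs, which divides the region into two cells.
Parallel transport from a centre gives such a gauge on each cell. The
transition function has derivative $O(m_i)$, so it is within $O(m_i)$ of a
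constant and can be cut off. Likewise, any two such gauges differ by a
constant up to $O(m_i)$.

Hence a subsequence of $F_A/m_i$ converges locally uniformly on the complement
of the line $L=\{r=0\}$. The limit is a non-zero matrix $\omega$ of ASD forms,
with $|\omega|\leq r^{-2}$. Since $F_A=dA+O(m_i^2)$, the form $\omega$ is
closed, and its integral over each sphere $\{r,t={\rm const}\}$ is zero.

The form $\omega$ is locally integrable on $\R^4$, and we claim that it is
closed across $L$. Let $\lambda$ be a test 1-form. After subtracting the
differential of a test function, we may assume that $\lambda=g(t)dt+O(r)$ near
$L$. Then
$$ \int\omega\wedge d\lambda=\pm\lim_{\delta\to0}\int_{r=\delta}\omega\wedge\lambda
=\pm\lim_{\delta\to0}\int_{r=\delta}\omega\wedge g(t)dt=0 . $$
So $\omega$ is closed and ASD on $\R^4$, and its coefficients are harmonic.
Their averages over balls of radius $\rho$ are $O(\rho^{-2})$. Thus
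$\omega=0$, a contradiction.
\pfend

\begin{lem} \label{good}
The caloron has a framing, for some $\mu$. Every framing is represented by a
smooth unitary frame in which the connection matrix and all its derivatives
are $O(r^{-1-\epsilon})$.
\end{lem}
\pf
Trivialise the bundle on $\{r=1\}=S^2\times\R\subset\C^2$, and extend the
trivialisation by parallel transport along the rays of constant $t$. Then $A$
is a path $A^{(r)}$ of connections on $S^2\times\R$, with
$\partial_rA^{(r)}=F_A(\partial_r,\cdot)$. The $S^2$ components of this
derivative are $O(r^{-1-\epsilon})$, and the $t$ component is
$O(r^{-2-\epsilon})$. By lemma \ref{decay} and induction on the order, the
same holds for all further derivatives, on compact subsets of $S^2\times\R$.

So $A^{(r)}$ converges smoothly to a limit $A^\infty$. Measured in the
Euclidean metric, $A^{(r)}-A^\infty$ and its derivatives are
$O(r^{-1-\epsilon})$. The curvature of $A^{(r)}$ on $S^2\times\R$ is
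$O(r^{-\epsilon})$, so $A^\infty$ is flat and has a global parallel frame.

The map $\gamma$ permutes the rays and preserves $A^\infty$. It therefore acts
on this frame by a constant unitary matrix, which we diagonalise. The result
is a frame $f_0$ as required, and equivariance makes the estimates uniform in
$t$.

If $f$ is any frame satisfying (\ref{frame}), then $g=f_0^{-1}f$ has
$dg=O(r^{-1-\epsilon'})$ for some $\epsilon'>0$. So $g$ converges uniformly
along the rays. Any two rays are joined at radius $r$ by a path of length
$O(r)$, so the limit is a constant unitary matrix $c$. Then $f_0c$ represents
the framing $f$.
\pfend

Fix such a frame $f$, and write $A$ also for the connection matrix. Let
$\chi(r)$ be a cut-off function equal to $0$ for $r\leq R$ and to $1$ for
$r\geq R+1$. On each line $w={\rm const}$, consider the equation
$$ g(z)=1-\frac1\pi\int_\C\frac{(\chi A_{\bar z}\,g)(z')}{z-z'}\,d^2z' . $$
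For $0<\epsilon<1$ and $\rho>0$ we have
$$ \int_\C\frac{(\rho+|z'|)^{-1-\epsilon}}{|z-z'|}\,d^2z'\leq C(\rho+|z|)^{-\epsilon}. $$
So for large $R$ the equation has a unique bounded solution, which is close to
$1$. Differentiating the equation shows that $g$ is smooth in $(z,w)$, and
that $g-1$ and its derivatives are $O(r^{-\epsilon})$. By uniqueness,
$g(\gamma p)=e^{2\pi i\mu}g(p)e^{-2\pi i\mu}$.

On $\{r>R+1\}$, the frame $e=fg$ satisfies
$$ \nabla_{\bar z}e=0,\qquad \nabla_{\bar w}e=ec,\qquad c=O(r^{-\epsilon}). $$
Because $F_A^{0,2}=0$, the matrix $c$ is holomorphic in $z$. Liouville's
theorem gives $c=0$ when $|x|>R+1$. For all $w$, Cauchy's formula shows that
$c$ is smooth in $(1/z,w)$ up to $z=\infty$, where it vanishes. Thus $e$
extends $E$ over $z=\infty$, with the smooth integrable operator
$\bar\partial+c\,d\bar w$.

The frame
$$ \hat e=fg\,e^{\mu w} $$
is invariant under $\gamma$. It is holomorphic along $\zeta=\infty$, and on
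the two regions $|x|>R+1$. We use it to extend the bundle across $\eta=0$ and
$\eta=\infty$. The outcome is a holomorphic bundle
$\ee(A)\to\proj\times\proj$, trivial on $\eta=0$, with a trivialisation along
$$ \ell=\{\zeta=\infty\}\cup\{\eta=\infty\}. $$

It depends only on the framed caloron. Indeed, its holomorphic sections near
$\zeta=\infty$ are the locally bounded holomorphic sections $\sigma$ of $E$,
and their values on $\zeta=\infty$ are $\lim e^{-\mu w}f^{-1}\sigma$. On the
lines $\eta={\rm const}$ near $0$ and $\infty$, the frame $\hat e$ is the only
holomorphic one that extends the trivialisation at $\zeta=\infty$.

\begin{lem} \label{charge}
$\int_X|F_A|^2=8\pi^2c_2(\ee(A))$.
\end{lem}
\pf
The bundle is trivial on a line of each ruling, so $c_1=0$. We may compute
$8\pi^2c_2$ as $\int\tr F\wedge F$ for any connection on $E$ that makes
$\hat e$ parallel outside a compact subset of $X$. We may also replace
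$\hat e$ by the homotopic frame $fe^{i\mu t}$.

In the frame $f$, cut $A$ off to zero over $\rho\leq r\leq2\rho$. The
curvature there is $O(\rho^{-2-\epsilon})$, and contributes
$O(\rho^{-1-2\epsilon})$ to the integral. Further out, pass to the connection
$-i\mu\,dt$ through a function of $r$; here $F\wedge F=0$. Now let
$\rho\to\infty$, and use $\tr F_A\wedge F_A=|F_A|^2d{\rm vol}$.
\pfend

\begin{prop} \label{inj}
Let $A$ and $A'$ be framed neutral rotating calorons with the same $\mu$.
Every isomorphism $\phi:\ee(A)\to\ee(A')$ that preserves the trivialisations
along $\ell$ restricts to an isomorphism of framed calorons.
\end{prop}
\pf
The matrix $\hat e'^{-1}\phi\hat e$ equals $1$ on $\zeta=\infty$. Hence it
equals $1$ on all lines $\eta={\rm const}$ with $|x|$ large. On the remaining
lines, which form a compact family, it tends to $1$ uniformly as $z\to\infty$.
It follows that $f'^{-1}\phi f\to1$ as $r\to\infty$.

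A holomorphic section $\sigma$ of an ASD bundle satisfies
$\nabla^*\nabla\sigma=0$. So $|\sigma|^2$ is subharmonic, with Laplacian
$2|\nabla\sigma|^2$. Following Donaldson, we apply this to $\phi$ and
$\phi^{-1}$. The function $|\phi|^2+|\phi^{-1}|^2$ on $X$ is subharmonic, is
at least $2n$, and tends to $2n$ at infinity. By the maximum principle it
equals $2n$. Thus $\phi$ is unitary and parallel.
\pfend

Let $\bb_{n,k}$ be the set of isomorphism classes of rank $n$ holomorphic
bundles on $\proj\times\proj$ with $c_2=k$, which are trivial on $\eta=0$ and
are given a trivialisation along $\ell$. We use the monad description of
framed bundles, in the following form (\cite{D1}, \cite[chapter 2]{Nak}; see
\cite{A} for the passage from $\mathbb{P}^2$ to $\proj\times\proj$).

\begin{quote}
Bundles of rank $n$ with $c_2=k$, trivialised along $\ell$, correspond
bijectively to regular solutions of $[M,B]+UV=0$ modulo $GL(k,\C)$, where $M$
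is allowed to be singular. They form a complex manifold of dimension $2nk$.
Over $\C^2$ the bundle is the cohomology of (\ref{finite}). It is trivial on
the line $\eta={\rm const}$ exactly when $M-\eta$ is invertible. In that case
the sections $\big(0,-(M-\eta)^{-1}Uv,v\big)$ extend the trivialisation at
$\zeta=\infty$.
\end{quote}

So $\bb_{n,k}$ is the open subset where $\det M\neq0$. That is, it is the set
of regular matrix data modulo $GL(k,\C)$.

\begin{lem} \label{same}
If $A$ is the transform of an admissible solution, then $\ee(A)$ is the bundle
$\ee^0\in\bb_{n,k}$ defined by its matrix datum.
\end{lem}
\pf
Lemma \ref{reduce} identifies the two bundles over $\C\times\C^*$. Suppose
that $\eta$ is not an eigenvalue of $M$, so that $D_1-w$ is invertible. The
section $\big(0,-(M-\eta)^{-1}Uv,v\big)$ then corresponds to the class of
$$ \sigma=\big(0,\ -(D_1-w)^{-1}Iu,\ u\big),\qquad u=e^{\mu w}v . $$
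This does not depend on $z$. By (\ref{small}),
$P\sigma=fe^{\mu w}v+O(r^{-1/2})$ as $z\to\infty$, locally uniformly in $w$.

So the identification extends across $\zeta=\infty$ and matches the
trivialisations there, except perhaps at finitely many points. It extends to
these points, with its inverse, by Hartogs' theorem. Near $\eta=0$ and
$\eta=\infty$ it matches the holomorphic frames normalised at $\zeta=\infty$,
so it extends across those two lines as well.
\pfend

\subsection{Classification of neutral rotating calorons}

\begin{thm} \label{main}
Let $\theta$ be any real number. Every neutral rotating caloron admits a
framing, has $|F_A|=O(r^{-3})$, and has action $8\pi^2k$ for an integer
$k\geq0$. For all $n,k\geq1$ and all $\mu$, the Nahm transform and the map
$A\mapsto\ee(A)$ give bijections between:
\begin{enumerate}
\item admissible solutions of rank $k$ of the delayed Nahm equations, modulo
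unitary gauge transformations;
\item isomorphism classes of framed neutral rotating calorons of rank $n$,
with holonomy $\mu$ and action $8\pi^2k$;
\item the complex manifold $\bb_{n,k}$.
\end{enumerate}
For $n\geq2$ these sets are non-empty, and $\bb_{n,k}$ has real dimension
$4nk$.
\end{thm}
\pf
Taking the matrix datum is a bijection from the first set to the third. This
follows from lemma \ref{cxlem}, proposition \ref{exist} and the equivalence of
admissibility with regularity.

By theorem \ref{asd} and lemmas \ref{charge} and \ref{same}, this bijection is
the Nahm transform followed by $A\mapsto\ee(A)$. The latter map is injective
by proposition \ref{inj}. So both maps are bijections.

An arbitrary neutral caloron has a framing by lemma \ref{good}, and has action
$8\pi^2k$ by lemma \ref{charge}. Either it is flat, or it is a Nahm transform
and theorem \ref{asd} gives the cubic decay.

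Finally, let $n\geq2$. Take $M$ diagonal with distinct non-zero entries, and
$B=0$. Let the first column of $U$ and the second row of $V$ consist of ones,
with all other entries zero. Then $UV=0$ and the datum is regular.
\pfend

Lemma \ref{charge} shows that neutral calorons of rank one are flat. So if
$\sum\mu_j\in\Z$, the calorons of theorem \ref{main} have structure group
$SU(n)$, and for $n=2$ they are all irreducible. In particular, for every
angle and every holonomy there is an eight-parameter family of framed $SU(2)$
rotating calorons of charge one.

Other gauge groups need no further analysis. Let $K$ be a compact connected
Lie group and $\mu\in i\mathfrak{k}$. A framed neutral $K$-caloron is defined
as before, with $f$ a section of the principal bundle.

\begin{cor}
For every $\theta$ and $\mu$, framed neutral rotating $K$-calorons with
holonomy $\mu$ correspond bijectively to holomorphic $K^\C$-bundles on
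$\proj\times\proj$ that are trivial on $\eta=0$ and trivialised along $\ell$.
\end{cor}
\pf
First, the bijection $A\mapsto\ee(A)$ holds for every real diagonal $\mu$.
Indeed, an element of $\bigcup_k\bb_{n,k}$ is the same as a bundle on
$\proj\times\C^*$, trivialised on $\zeta=\infty$, which is trivial on all
lines $\eta={\rm const}$ near $0$ and $\infty$. Adding integers to the $\mu_j$
only multiplies the trivialisation by powers of $\eta$.

The quotient of $GL(n,\C)$ by a reductive subgroup is affine, so it is a
closed orbit in some representation $Q$. By Kempf--Ness \cite{KN}, we can
choose an embedding $K\subset U(n)$ and a vector $\sigma_0\in Q$ with
stabiliser $K^\C$, whose norm is minimal in its orbit. The vectors of minimal
norm then form the orbit $U(n)\sigma_0$. We may take $\mu$ to be diagonal.

A framed $K$-caloron is a framed $U(n)$-caloron with a parallel section
$\sigma$ of the associated bundle $Q(E)$ such that $f^{-1}\sigma\to\sigma_0$.
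Here nearest-point projection turns $f$ into a frame of the reduction. A
$K^\C$-bundle as in the statement is an element $\ee$ of $\bigcup_k\bb_{n,k}$
with a holomorphic section $\sigma$ of $Q(\ee)$, which takes values in the
orbit and equals $\sigma_0$ on $\ell$. Note that $e^{\mu w}$ fixes $\sigma_0$.

A parallel section $\sigma$ is bounded, so it extends across $\zeta=\infty$
with value $\sigma_0$. It then equals $\hat e\sigma_0$ near $\eta=0$ and
$\eta=\infty$, and extends there too.

Conversely, a holomorphic section $\sigma$ satisfies
$f^{-1}\sigma\to\sigma_0$, as in proposition \ref{inj}. The maximum principle
gives $|\sigma|\leq|\sigma_0|$, and minimality gives the opposite inequality.
So $|\sigma|$ is constant, and $\sigma$ is parallel.
\pfend


\section{Conclusion}

We have constructed rotating calorons for all angles, and have shown that the
Nahm transform accounts for every neutral one. The rank of the Nahm datum
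becomes the charge, and the positions $\mu_j$ of the sources become the
holonomy at infinity. The angle enters the holomorphic problem only through
the coordinate $\zeta=ze^{-\theta w}$. This is why one and the same space
$\bb_{n,k}$ serves for rational and irrational angles.

Several questions remain:
\begin{itemize}
\item Does finite action alone imply $|F_A|=O(r^{-2})$ when $\theta$ is
irrational?

\item Which delayed Nahm data correspond to calorons with net magnetic charge?
Axially symmetric monopoles are examples for every angle, and they lie outside
theorem \ref{main}.

\item Is the transform an isometry for the $L^2$ metrics, and how does the
resulting metric on $\bb_{n,k}$ vary with $\theta$?
\end{itemize}

\begin{thebibliography}{ADHM}

\bibitem[A]{A} M. F. Atiyah, Instantons in two and four dimensions,
Comm. Math. Phys. {\bf 93} (1984), 437--451.

\bibitem[ADHM]{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and
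Yu. I. Manin, Construction of instantons, Phys. Lett. A {\bf 65} (1978),
185--187.

\bibitem[ChH]{ChH} B. Charbonneau and J. Hurtubise, Calorons, Nahm's equations
on $S^1$ and bundles over $\proj\times\proj$, Comm. Math. Phys. {\bf 280}
(2008), 315--349.

\bibitem[Ch]{Ch} M. N. Chernodub, Instantons in rotating finite-temperature
Yang--Mills gas, arXiv:2208.04808.

\bibitem[CH]{CH} J. Cork and D. Harland, A Nahm transform for rotating
calorons, arXiv:2604.27184.

\bibitem[D1]{D1} S. K. Donaldson, Instantons and geometric invariant theory,
Comm. Math. Phys. {\bf 93} (1984), 453--460.

\bibitem[D2]{D2} S. K. Donaldson, Nahm's equations and the classification of
monopoles, Comm. Math. Phys. {\bf 96} (1984), 387--407.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, {\em The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem[GM]{GM} H. Garland and M. K. Murray, Kac--Moody monopoles and
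periodic instantons, Comm. Math. Phys. {\bf 120} (1988), 335--351.

\bibitem[H]{H} N. J. Hitchin, On the construction of monopoles,
Comm. Math. Phys. {\bf 89} (1983), 145--190.

\bibitem[J]{J} M. Jardim, Construction of doubly-periodic instantons,
Comm. Math. Phys. {\bf 216} (2001), 1--15.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation
spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[KvB]{KvB} T. C. Kraan and P. van Baal, Periodic instantons with
non-trivial holonomy, Nucl. Phys. B {\bf 533} (1998), 627--659.

\bibitem[LL]{LL} K. Lee and C. Lu, $SU(2)$ calorons and magnetic monopoles,
Phys. Rev. D {\bf 58} (1998), 025011.

\bibitem[Mo]{Mo} T. Mochizuki, Asymptotic behaviour and the Nahm transform of
doubly periodic instantons with square integrable curvature, Geom. Topol.
{\bf 18} (2014), 2823--2949.

\bibitem[N]{N} W. Nahm, Self-dual monopoles and calorons, Lecture Notes in
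Phys. {\bf 201}, Springer, 1984, 189--200.

\bibitem[Nak]{Nak} H. Nakajima, {\em Lectures on Hilbert schemes of points on
surfaces}, American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
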